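\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]
\newcommand{\ff}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Convolutional codes of every degree with a maximum distance profile based on vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $(n,k,\delta)$ convolutional codes with a maximum distance profile of any fixed length, in deterministic polynomial time, over fields of size $n^{O(\delta)}$. For constant rate and memory the field size drops to $2^{O(\delta\log\delta/\log\log\delta)}$, whereas earlier constructions give $2^{O(\delta^2)}$ in general and $2^{O(\delta\log\delta)}$ for $\delta=\min\{k,n-k\}$. If time $2^{O(\delta^\eta)}$ is allowed, for any fixed $\eta>0$, the field size becomes $2^{O(\delta)}$.
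\end{abstract}

\section{Introduction}
The column distances of a convolutional code determine how many erasures can be recovered within a given delay \cite{TRS}. For a code of length $n$, dimension $k$ and degree $\delta$, the $j$th column distance is at most $(n-k)(j+1)+1$, and equality is possible only up to the \emph{profile length}
\[
L=\Big\lfloor\frac{\delta}{k}\Big\rfloor+\Big\lfloor\frac{\delta}{n-k}\Big\rfloor .
\]
Codes with equality at $j=L$ have a maximum distance profile (MDP). They exist for all parameters \cite{HRS}. When the rate and the memory are constant, $L$ is bounded, and counting arguments give MDP codes over fields of size $2^{O(\delta)}$; see \cite{HST,Lieb}. Such arguments do not exhibit a code, and testing a single candidate by the usual criterion involves exponentially many minors.

Explicit constructions need larger fields. For constant rate and memory, the superregular matrices of \cite{GRS} and \cite{ANP} lead to fields of size $2^{O(\delta^2)}$ and $2^{2^{O(\delta)}}$, and the weighted Reed--Solomon codes of \cite{ANNR} to fields of size $2^{O(\delta^2\log\delta)}$. For $L=1$ and $\delta=\min\{k,n-k\}$, Chen \cite{Chen} used skew polynomials to obtain field size $q^{2\delta}$ with $q=O(n)$. The exponent was lowered to $\delta$ in \cite{LCEL,Chen2}, and recently to $\lceil\delta/2\rceil$ by Shi, Qiu and Fang \cite{SQF}. At constant rate these four results all give $2^{\Theta(\delta\log\delta)}$. The extension to $L>1$ and arbitrary $\delta$ was posed as a problem in \cite{Chen}.

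In this paper we treat every fixed $L\ge1$ and every degree with that profile length, and we go below the order $2^{\Theta(\delta\log\delta)}$. Put $\kappa=\min\{k,n-k\}$ and let $2\le T\le 2\sqrt\kappa$ be an integer. For a prime $q=O(n)$ we construct an $(n,k,\delta)$ MDP code over $\ff_{q^e}$ with
\[
e=O\Big(\kappa\cdot\min\Big\{1,\frac{\log(n/\kappa)}{\log T}\Big\}\Big)
\]
in deterministic time $2^{O(T\log T)}n^{O(1)}$. The three bounds in the abstract come from three choices of $T$. Here and below, constants may depend on $L$.

Our codewords are evaluations of sections of a vector bundle on the projective line, and the aim is to keep the bundle balanced under every relevant pattern of zeros. This is done in three steps. The first removes most of the imbalance without extending the field. It adapts the interpolation with hidden derivatives that Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} introduced for list decoding Reed--Solomon codes (see also \cite{Jer,HKS}). It also borrows the use of exterior powers and Davenport's lemma from Schmidt's proof of the subspace theorem \cite{Sch}. The second step reduces the imbalance to a constant by making the bundle almost invariant under the Frobenius map, in the spirit of Drinfeld's $F$-sheaves \cite{Dri}. A related comparison with the Frobenius conjugate appears for $L=1$ in \cite{SQF}. The last step adds a constant number of parity checks per time instant, chosen so that one term dominates a determinant, as in \cite{ANP,ANNR}.

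Section~\ref{sec:pre} collects the tools concerning convolutional codes, vector bundles and differential polynomials. The codes are constructed and analyzed in Section~\ref{sec:con}, and Section~\ref{sec:end} compares them with earlier ones and states what remains open.

\section{Preliminaries}\label{sec:pre}
\subsection{Convolutional codes}
An $(n,k)$ convolutional code over a finite field $K$ is the row module of a matrix $G(D)=\sum_iG_iD^i\in K[D]^{k\times n}$ of rank $k$. The matrix is \emph{basic} if it has rank $k$ at every point of the algebraic closure of $K$. It is \emph{minimal} if the leading coefficient vectors of its rows are linearly independent, and then the \emph{degree} $\delta$ of the code is the sum of the row degrees. We write $G_L^c=(G_{l-i})_{0\le i,l\le L}$, where $G_i=0$ for $i<0$.

Throughout, $L\ge1$ and $r=L+1$. An \emph{admissible pattern} is a tuple $A=(A_0,\dots,A_L)$ of subsets of $\{1,\dots,n\}$ such that
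\[
\sum_{l\ge i}|A_l|\ge k(r-i)\qquad(0\le i\le L),
\]
with equality for $i=0$. It selects the coordinates $A_l$ in the $l$th block of length $n$.

\begin{theorem}[\cite{GRS}]\label{thm:grs}
A basic minimal matrix $G(D)$ generates an MDP code if and only if every admissible pattern selects linearly independent columns of $G_L^c$. In that case the code with parity check matrix $G(D)$ is an $(n,n-k,\delta)$ MDP code.
\end{theorem}

By the second assertion we may assume $k\le n/2$, and we do so up to and including Theorem~\ref{thm:main}.

\begin{definition}
An \emph{MDP module} is a $K[D]$-submodule of $(K[D]/(D^r))^n$ of dimension $kr$ over $K$ in which no nonzero element vanishes on an admissible pattern.
\end{definition}

Thus every admissible pattern is an information set of an MDP module. The next lemma, a variant of the partial realization step in \cite{HRS}, produces a code of the prescribed degree over the same field.

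\begin{lemma}\label{le:real}
From an MDP module over $K$ one can compute in polynomial time a basic minimal generator matrix of an $(n,k,\delta)$ MDP code over $K$, for any $\delta$ with profile length $L$.
\end{lemma}
\begin{proof}
Write $\delta=mk+u=m'(n-k)+u'$ with $0\le u<k$ and $0\le u'<n-k$, so that $L=m+m'$. Let $\cM$ be the module and $\cN\subset K[D]^n$ its preimage. Compute a minimal basis of $\cN$ by row reduction \cite{MS}. Its determinant is a constant multiple of $D^{(n-k)r}$.

The last $kr$ coordinates form an admissible pattern. Hence, for $t\le r$, the vectors of $\cN$ of degree less than $t$ form a space of dimension $\max\{0,kr-n(r-t)\}$. This is $0$ for $t=m$ and $k-u+u'$ for $t=m+1$. The row degrees of the basis sum to $(n-k)r=n(m+1)-(k-u+u')$. So $k-u+u'$ rows have degree $m$, and the others, of which there are more than $u$, have degree $m+1$.

The constant terms of $\cN$ form a space of dimension $k$. Indeed, a pattern with $k$ coordinates in each block shows that this dimension is at least $k$, and also that $\dim D^L\cM\le k$. Moreover, $k-u$ coordinates of block $0$ together with the last $kL+u=nm'+u'\le nL$ coordinates form an admissible pattern. So the constant terms of the rows of degree $m$ span a space of dimension at least $k-u$.

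We can therefore choose $k$ rows with independent constant terms, of which $k-u+t$ have degree $m$ for some $t\ge0$. Take $t$ unchosen rows of degree $m+1$ and clear their constant terms by subtracting $K$-combinations of chosen rows. The basis stays minimal. Add these $t$ rows to $t$ distinct chosen rows of degree $m$. The chosen rows now form a minimal matrix $G(D)$ whose row degrees sum to $\delta$. It has rank $k$ at $0$ by its choice, and elsewhere because it is part of a basis of $\cN$. The rows of $G_L^c$ are a basis of $\cM$, so Theorem~\ref{thm:grs} applies.
\end{proof}

\subsection{Vector bundles on the projective line}
For a place $v$ of $K(x)$, including $\infty$, let $\cO_v$ be its valuation ring. A \emph{bundle} $E$ of rank $s$ is a family of $\cO_v$-lattices $E_v\subset K(x)^s$, all but finitely many of which are \emph{standard}, that is, equal to $\cO_v^s$. Its space of \emph{sections} is $H^0(E)=\bigcap_vE_v$.

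Let $F\subset K(x)^s$ be a subspace of dimension $j$, and let $\pi$ be its Pl\"ucker vector, the wedge product of a basis of $F$. Put
\begin{equation}\label{eq:deg}
\deg_EF=\sum_v\deg(v)\,\ord(\pi,E_v),
\end{equation}
where $\ord(\pi,E_v)$ is the least order of a coordinate of $\pi$ in a basis of $\bigwedge^jE_v$. This is the degree of the subbundle $(F\cap E_v)_v$. It does not change when $\pi$ is scaled or $K$ is extended. The degree of $E$ is that of $K(x)^s$, and the \emph{slope} of $E$ is $\deg E/s$. Replacing $E_\infty$ by $x^tE_\infty$ gives a bundle $E(t)$, in which the degree of $F$ is larger by $tj$. We use two standard facts \cite{HM,HN}.

\begin{lemma}\label{le:bundle}
Let $E$ be a bundle of rank $s$.
\begin{enumerate}
\item There are vectors $\eta_1,\dots,\eta_s$ and integers $d_1\ge\dots\ge d_s$ such that the $\eta_i$ are a basis of $E_v$ for all $v\ne\infty$ and the $x^{d_i}\eta_i$ are a basis of $E_\infty$.
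\item $\deg_EF+\deg_EF'\le\deg_E(F+F')+\deg_E(F\cap F')$ for all subspaces $F,F'$.
\end{enumerate}
\end{lemma}

We call the $\eta_i$ a \emph{splitting} with degrees $d_i$. It can be computed by row reduction \cite{MS}, and its wedge products split the exterior powers of $E$. The sections of $E$ are the sums $\sum y_i\eta_i$ with $y_i\in K[x]$ and $\deg y_i\le d_i$. By \eqref{eq:deg},
\begin{equation}\label{eq:pl}
\deg_EF\le\sum_{i\in J}d_i\quad\text{if the coordinate of $\pi$ at $\textstyle\bigwedge_{i\in J}\eta_i$ is nonzero,}
\end{equation}
with equality when $F$ is spanned by these $\eta_i$. In particular,
\begin{equation}\label{eq:h0}
\dim H^0(E)=\max_F\,(\deg_EF+\dim F)\ge\deg E+s .
\end{equation}

\subsection{Differential polynomials}
In this subsection $q$ is prime, $2\le T<q$, and $2\le s\le2^r$. A \emph{differential polynomial} is a polynomial in the variables $Y_i^{(l)}$, $1\le i\le s$, $0\le l<T$. Its coefficients lie in $\ff_q(x)$ or in a differential extension field, and it is evaluated at $y=(y_1,\dots,y_s)$ by putting $Y_i^{(l)}=d^ly_i/dx^l$. The derivatives of order less than $T$ of a polynomial of degree less than $T$ are obtained from its coefficients by an invertible triangular matrix. This gives the following test.
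\begin{quote}
$(*)$ A differential polynomial of degree less than $q$ is zero if it vanishes at all tuples of polynomials over $\ff_q$ of degree less than $T$.
\end{quote}

For a monomial $u$, let $\deg_iu$ be its degree in $Y_i^{(0)},\dots,Y_i^{(T-1)}$, and let $\wt u$ be its weight, where $Y_i^{(l)}$ has weight $l$. Given $\mu$ and $W$, let $\cU$ be the set of monomials of degree $\mu$ and weight at most $W$. For $u\in\cU$ put
\[
X(u)=W-\wt u+\sum_i|\deg_iu-\mu/s| .
\]
We first show that $X$ can be made small compared with $\mu$ on most of $\cU$. The proof uses the conditioning device from the theory of random partitions \cite{Fri}.

\begin{lemma}\label{le:mon}
There are $\mu\ge1$ and $W\ge0$ such that $\mu=O(T^2)$ and
\[
T\le\frac{T}{|\cU|}\sum_{u\in\cU}\exp\frac{X(u)}{4T}=O\Big(\frac{\mu}{\ln T}\Big).
\]
\end{lemma}
\begin{proof}
A geometric variable with parameter $p$ takes the value $t\ge0$ with probability proportional to $\exp(-pt)$. Its mean lies in $[1/p-1/2,\,1/p]$ and its variance is at most $1/p^2$. Choose a random monomial $u$ in which the exponent of $Y_i^{(l)}$ is geometric with parameter $(l+1)/T$, and a geometric variable $\xi$ with parameter $1/T$, all independently. Put $\mu=\deg u$ and $W=\wt u+\xi$. The probability of $(u,\xi)$ is proportional to $\exp(-(\mu+W)/T)$. So, given $(\mu,W)$, the monomial $u$ is uniform on $\cU$.

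The common mean $\bar\mu$ of the $\deg_iu$ satisfies $T\ln T\le\bar\mu\le T(1+\ln T)$, and their variance is $O(T^2)$. The second derivative at $\tau$ of the cumulant generating function of a geometric variable is the variance for the parameter $p-\tau$. Hence, for $|\tau|\le1/(2T)$,
\[
\ln\mathbb E\exp\big(\tau(\deg_iu-\bar\mu)\big)\le\sum_{l\ge0}\frac{1}{2(l+1)^2}<1,
\]
and likewise $\mathbb E\exp(\xi/2T)=O(1)$. Since $X(u)\le\xi+2\sum_i|\deg_iu-\bar\mu|$, independence gives $\mathbb E\exp(X/4T)=O(1)$.

Thus $\Psi=T\exp(X/4T)+\mu^2/T^2$ has mean $O(T)$, which is $O(\mathbb E\mu/\ln T)$. For some value of $(\mu,W)$, the conditional mean of $\Psi$ is therefore $O(\mu/\ln T)$. This value has the required properties.
\end{proof}

Let $V$ be a bundle of rank $s$ over $\ff_q$ that is standard at the points of $\Sigma\subset\ff_q$. A \emph{twist} $c$ assigns a vector $c_\alpha\in\{0,\dots,r\}^s$ to each $\alpha\in\Sigma$. The bundle $V^c$ is obtained by requiring $\ord_\alpha y_i\ge c_{\alpha,i}$. We write $|c|$ for the sum of all the entries, so that $\deg V^c=\deg V-|c|$. The next lemma is our version of the interpolation step of \cite{BCPZZ}. Its point is that one equation serves all twists.

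\begin{lemma}\label{le:int}
Suppose $|\Sigma|\le\varrho\nu$, where $\varrho\ge2$ and $\nu\ge1$. There is a nonzero differential polynomial $Q$ over $\ff_q(x)$ of degree $\mu=O(T^2)$ with the following property. If $c$ is supported on at most $\nu$ points and $V^c(t)$ has slope at most $-C_1\nu\ln\varrho/\ln T$, where $C_1$ is a constant, then $Q(y)=0$ for all $y\in H^0(V^c(t))$.
\end{lemma}
\begin{proof}
Take $\mu,W$ from Lemma~\ref{le:mon}, and a splitting of $V$ with degrees $d_i$ of average $\bar d$. In the coordinates of the splitting, look for $Q=\sum_{u\in\cU}Q_u(x)\,u$, where the $Q_u$ are polynomials with
\[
\deg Q_u<\Delta+\mu\bar d-\sum_id_i\deg_iu .
\]
By symmetry each $\deg_iu$ has average $\mu/s$ on $\cU$. So there are at least $\Delta|\cU|$ unknown coefficients.

By Leibniz's rule, a linear change of coordinates preserves the degree and does not increase the weight. Hence, in the standard coordinates, $Q$ is again a combination of monomials of $\cU$, with coefficients in $\cO_\alpha$ for each $\alpha\in\Sigma$. Fix $\alpha\in\Sigma$ and $c_\alpha\in\{0,\dots,r\}^s$, and substitute $(x-\alpha)^{c_{\alpha,i}}Y_i$ for the $i$th standard coordinate. This preserves every $\deg_i$. Each derivative that falls on a power of $x-\alpha$ lowers both that power and the weight by one. So in the result the coefficient of $u$ has order at least
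\[
\sum_ic_{\alpha,i}\deg_iu-(W-\wt u)\ge\mu|c_\alpha|/s-rX(u)
\]
at $\alpha$. We require its order to be at least $\mu|c_\alpha|/s-\lambda$, where $\lambda=4rT\ln\varrho+1$. The number of linear conditions this imposes is at most
\[
\max\{0,\,rX(u)-\lambda+1\}\le\frac{4rT}{\varrho}\exp\frac{X(u)}{4T}.
\]
Summing over $u$, $\alpha$ and $c_\alpha$ gives $O(|\cU|\nu\mu/\ln T)$ conditions. Therefore a nonzero $Q$ exists for some $\Delta=O(\nu\mu/\ln T)$.

Now let $y\in H^0(V^c(t))$. Then $Q(y)$ is a polynomial of degree less than $\Delta+\mu(\bar d+t)$, and it has at least $\mu|c|/s-\nu\lambda$ zeros, counted with multiplicity. It vanishes if the slope $\bar d+t-|c|/s$ is at most $-(\Delta+\nu\lambda)/\mu$. Since $T=O(\mu/\ln T)$, we have $(\Delta+\nu\lambda)/\mu=O(\nu\ln\varrho/\ln T)$.
\end{proof}

We say that $Q$ \emph{vanishes on} a hyperplane of $\ff_q(x)^s$ with basis $\zeta_1,\dots,\zeta_{s-1}$ if $Q(\sum Y_i\zeta_i)$ is the zero differential polynomial. The last lemma of this section finds a point of a given curve that is far from all such hyperplanes. Some care is needed because $Q$ may vanish on the curve itself.

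\begin{lemma}\label{le:avoid}
Let $Q\ne0$ be a differential polynomial over $\ff_q(x)$ of degree $\mu<q$, let $y(Z)\in\ff_q[Z]^s$ have degree at most $g<q$, and let $\theta\in\ff_q$. One can compute a nonzero polynomial $\Phi$ over $\ff_q$ in $T$ variables, of degree at most $g^2\mu$, with the following property. Let $\pi$ be a linear form over $\cO_\theta$ such that $Q$ vanishes on $\ker\pi$ and $P(Z)=\pi(y(Z))$ is nonzero modulo $x-\theta$. If $z\in\ff_q[x]$ and $\Phi(z(\theta),z'(\theta),\dots,z^{(T-1)}(\theta))\ne0$, then $\ord_\theta P(z)<2^gT$.
\end{lemma}
\begin{proof}
Let $y_{[i]}$ and $P_{[i]}=\pi(y_{[i]})$ denote the $i$th derivatives with respect to $Z$. For $0\le i<g$, the differential polynomial $Q(y_{[i]}(Z)+Y)$ in $Z$ and $Y=(Y_1,\dots,Y_s)$ is nonzero. Let $Q_i^*(Z,Y)$ be its homogeneous part of lowest degree in the $Y$-variables. Let $Q_i(Z)$ be a nonzero coefficient of $Q_i^*$ as a polynomial in these variables. Scale $Q_i$ by a power of $x-\theta$ so that its reduction modulo $x-\theta$ is defined and nonzero. Let $\Phi$ be the product of these $g$ reductions.

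Suppose that $\ord_\theta P(z)\ge2^gT$. By Taylor's formula, $P_{[i]}(z)$ is a unit for some $i\le g$. So there is an $i<g$ with
\[
\ord_\theta P_{[i]}(z)\ge2^{g-i}T,\qquad\ord_\theta P_{[i+1]}(z)<2^{g-i-1}T .
\]
By Hensel's lemma, $P_{[i]}$ has a simple root $z^*\in\ff_q[[x-\theta]]$ with $\ord_\theta(z^*-z)\ge T$. The hypothesis on $z$ then gives $Q_i(z^*)\ne0$.

Let $p\in\ff_q[x]^s$. As the root is simple, there is a series $Z(\epsilon)\in\ff_q((x-\theta))[[\epsilon]]$ with $Z(0)=z^*$ and $P_{[i]}(Z(\epsilon))+\epsilon\pi(p)=0$. Thus $\pi$ annihilates $y_{[i]}(Z(\epsilon))+\epsilon p$, and $Q$ vanishes at this vector, $\epsilon$ being a constant for $d/dx$. The term of lowest order in $\epsilon$ gives $Q_i^*(z^*,p)=0$. Since $p$ is arbitrary, $(*)$ yields $Q_i(z^*)=0$, a contradiction.
\end{proof}

\section{Construction}\label{sec:con}
Let $2\le T\le2\sqrt k$ and let $q\ge Cn$ be prime. We use the parameters
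\[
g=r^L,\quad M=4r^2g,\quad b=Mr^3,\quad a_0=16br,\quad N=2rk+a_0,\quad a^*=\frac{C_2\,k\ln(n/k)}{\ln T},
\]
where $C$ and $C_2$ are sufficiently large constants. In particular $a^*\ge2a_0$. Fix disjoint subsets $S=\{\alpha_1,\dots,\alpha_n\}$, $\{\beta_0,\dots,\beta_{2b-1}\}$ and $S'$ of $\ff_q$, with $|S'|=2^rr^2N$.

For an extension $K$ of $\ff_q$, identify $K(x)^r$ with $K(x)[D]/(D^r)$, and write its elements as $f=\sum_{l=0}^Lf_lD^l$. Put
\[
w(Z)=1+\sum_{l=1}^LZ^{r^{l-1}}D^l .
\]
A \emph{modification} is a triple $(\theta,m,z)$, where $\theta\in K$ lies outside the three fixed sets, $m\ge1$, and $z\in K[x]$. A list of modifications at distinct points defines a bundle $E$ by
\[
E_\theta=\bigoplus_{l=0}^L\cO_\theta\,(x-\theta)^{lm}D^lw(z),\qquad E_\infty=\{f:\deg f_l\le k-1+lN\text{ for all }l\},
\]
with standard lattices elsewhere. The \emph{budget} of the list is $a=N-\sum m$.

\begin{construction}\label{con:main}
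Start with the empty list.
\begin{enumerate}
\item While the budget $a$ is at least $a^*$, append $(\theta,\lfloor a/2r^2\rfloor,z)$, where $\theta\in\ff_q$ is an unused point and $z\in\ff_q[x]$ is computed as in Proposition~\ref{prop:free} below.
\item Let $a$ be the remaining budget, and let $K=\ff_{q^a}=\ff_q(\theta)$. Append $(\theta^{q^i},1,z_i)$ for $0\le i<a$, where $z_i=\lfloor iM/a\rfloor\in\ff_q$. The budget is now zero. Let $E$ be the bundle of the list, and let $h=\prod(x-\theta)^m$ be the product over the list, of degree $N$.
\item Let $K'=K(\omega)$ have degree $16(br)^3+1$ over $K$. Let $B$ be the matrix with entries
\[
B_{uv}=\begin{cases}\omega^{(v-2u+2br)^2}&\text{if }\lfloor v/2b\rfloor\le\lfloor u/b\rfloor,\\0&\text{otherwise,}\end{cases}\qquad0\le u<br,\quad0\le v<2br .
\]
For $f\in H^0(E(b))\otimes K'$, define the column vector $\psi(f)$ by $\psi(f)_{2bl+t}=f_l(\beta_t)/h(\beta_t)^l$. Let
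\[
\cM=\Big\{\Big(\sum_{l=0}^L\frac{f_l(\alpha_i)}{h(\alpha_i)^l}D^l\Big)_{i=1}^n\ :\ f\in H^0(E(b))\otimes K',\ B\psi(f)=0\Big\}.
\]
\end{enumerate}
The output is the code obtained from $\cM$ by Lemma~\ref{le:real}.
\end{construction}

To prove that $\cM$ is an MDP module, we follow the degrees of all subspaces as the list grows. Consider any list, with bundle $E$ and budget $a\ge0$. For an admissible pattern $A$, let $E^A$ be the bundle obtained from $E$ by requiring $f_l(\alpha_i)=0$ for $i\in A_l$. Its slope is $aL/2-1$. For a subspace $F$ of dimension $j$, put
\[
\ex_A(F)=\deg_{E^A}F-j(aL/2-1),\qquad\rho_j=j(r-j)/2\le r^2/8 .
\]
We call $\ex_A(F)$ the \emph{excess} of $F$. The \emph{tail} of dimension $j$, $0\le j\le r$, is the span of $D^{r-j},\dots,D^L$. Its excess is
\begin{equation}\label{eq:tail}
a\rho_j+jk-\sum_{l\ge r-j}|A_l|\le a\rho_j .
\end{equation}
A list over $\ff_q$ is \emph{good} if $\ex_A(F)\le a(\rho_j-1/4)$ for every admissible $A$ and every subspace $F\subset\ff_q(x)^r$ that is not a tail.

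\begin{proposition}\label{prop:start}
The empty list is good.
\end{proposition}
\begin{proof}
The bundle $E^A$ is split by multiples of the $D^l$, with degrees $k-1+lN-|A_l|$. A subspace that is not a tail has a nonzero Pl\"ucker coordinate at a set other than $\{r-j,\dots,L\}$. By \eqref{eq:pl} its excess is at most $jk+N(\rho_j-1)\le N(\rho_j-1/2)$.
\end{proof}

Next we determine the effect of one modification. For $0<j<r$ let
\[
y_j(Z)=w(Z)\wedge Dw(Z)\wedge\dots\wedge D^{r-j-1}w(Z).
\]
Given $F$ of dimension $j$ and a point $\theta$, scale the Pl\"ucker vector $\pi$ of $F$ so that the least order of its standard coordinates at $\theta$ is zero. Put $P_F(Z)=\pi\wedge y_j(Z)\in\cO_\theta[Z]$.

\begin{proposition}\label{prop:effect}
The vector $y_j$ has degree at most $g$, and $P_F$ is nonzero modulo $x-\theta$. If $\ex'_A$ denotes the excess after appending $(\theta,m,z)$, then
\[
|\ex'_A(F)-\ex_A(F)|\le m\rho_j,\qquad\ex'_A(F)\le\ex_A(F)-m\rho_j+\ord_\theta P_F(z).
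\]
\end{proposition}
\begin{proof}
Regard the coefficients $w_1,\dots,w_L$ of $w$ as indeterminates. By the Jacobi--Trudi identity, the coordinates of $y_j$ are distinct Schur functions, written in the complete symmetric functions $w_l$. They are part of a basis of $\mathbb Z[w_1,w_2,\dots]$ \cite[Ch.~I, \S3]{Mac}, so they are linearly independent over any field. They have degree less than $r$, so the substitution $w_l=Z^{r^{l-1}}$ preserves their independence and gives degree at most $g$. This proves the first sentence.

The vectors $D^lw(z)$ are a basis of $\cO_\theta^r$. Let $\pi_J$ be the coordinates of $\pi$ in this basis. Their least order is zero, and $\pi_J=\pm P_F(z)$ for $J=\{r-j,\dots,L\}$. The modification changes the term of \eqref{eq:deg} at $\theta$ from $0$ to $\min_J(\ord_\theta\pi_J-m\sum_{l\in J}l)$, and it lowers the slope by $mL/2$. Both inequalities follow, because $\sum_{l\in J}l-jL/2$ lies in $[-\rho_j,\rho_j]$ and equals $\rho_j$ for $J=\{r-j,\dots,L\}$.
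\end{proof}

The following proposition justifies Step~1, which lowers the budget without leaving $\ff_q$.

\begin{proposition}\label{prop:free}
Consider a good list with budget $a\ge a^*$. Let $m=\lfloor a/2r^2\rfloor$, and let $\theta\in\ff_q$ be unused. In time $2^{O(T\log T)}q^{O(1)}$ one can find $z\in\ff_q[x]$ such that the list remains good when $(\theta,m,z)$ is appended.
\end{proposition}
\begin{proof}
Call a subspace $F$ of dimension $j$, $0<j<r$, \emph{critical} if $\ex_A(F)>a(\rho_j-3/8)$ for some admissible $A$. For each $j$ apply Lemma~\ref{le:int} with
\[
V=\textstyle\bigwedge^{r-j}E,\quad s=\binom rj,\quad\Sigma=S\cup S',\quad\nu=rk+|S'|=O(k),\quad\varrho=n/k,
\]
and call the result $Q_j$. Its degree is $O(T^2)=O(k)$, which is less than $q/(rg^2)$ when $C$ is large.

\begin{claim}\label{cl:hyp}
If $F$ is critical of dimension $j$, with Pl\"ucker vector $\pi$, then $Q_j$ vanishes on the hyperplane $H=\{y:\pi\wedge y=0\}$.
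\end{claim}

We first deduce the proposition. Apply Lemma~\ref{le:avoid} to $Q_j$ and $y_j$ for each $j$. The product of the resulting polynomials $\Phi$ is nonzero and has degree less than $q$. Fixing one variable at a time, we find a point of $\ff_q^T$ where it does not vanish. Let $z$ be the polynomial of degree less than $T$ with these derivatives at $\theta$. Every critical $F$ then satisfies $\ord_\theta P_F(z)<2^gT\le m/4$, since $T\le2\sqrt k$ and $C_2$ is large. If $F$ is critical and not a tail, Proposition~\ref{prop:effect} gives
\[
\ex'_A(F)\le a(\rho_j-1/4)-m\rho_j+m/4=(a-m)(\rho_j-1/4).
\]
If $F$ is not critical, then $\ex'_A(F)\le a(\rho_j-3/8)+m\rho_j\le(a-m)(\rho_j-1/4)$, because $2m\rho_j\le a/8$. So the new list is good.

As for the time, the bound in Lemma~\ref{le:mon} forces $W=O(T^3)$, so a suitable pair $(\mu,W)$ can be found by trial. All differential polynomials involved have $O(T)$ variables and degree $O(T^2)$, hence $2^{O(T\log T)}$ monomials. Their coefficients have degree $n^{O(1)}$ in $x$, and they are obtained by linear algebra and substitution.

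\emph{Proof of Claim~\ref{cl:hyp}:} Fix $A$ with $\ex_A(F)>a(\rho_j-3/8)$. Let $\eta_1,\dots,\eta_r$ split $E^A$ with degrees $d_1\ge\dots\ge d_r$, and let $p_i$ be the excess of the span of $\eta_1,\dots,\eta_i$. Goodness and \eqref{eq:tail} give $p_i\le a\rho_i$, and \eqref{eq:pl} gives $p_j\ge\ex_A(F)$. As $\rho_{j-1}+\rho_{j+1}=2\rho_j-1$, we obtain
\[
d_j-d_{j+1}=2p_j-p_{j-1}-p_{j+1}>a/4,\qquad d_1-d_r=p_1+p_{r-1}\le ra .
\]
The space $F$ is the span of $\eta_1,\dots,\eta_j$. Otherwise \eqref{eq:pl} would give $\ex_A(F)\le p_{j-1}+p_{j+1}-p_j<a(\rho_j-5/8)$.

We have $\bigwedge^{r-j}E^A=V^c$ for a twist $c$ supported on at most $rk$ points of $S$. This bundle is split by the wedge products of the $\eta_i$, and $H$ is spanned by all of them except $\eta_{j+1}\wedge\dots\wedge\eta_r$. Let $d=d_{j+1}+\dots+d_r$. Then
\begin{equation}\label{eq:quot}
\deg V^c-\deg_{V^c}H=d,
\end{equation}
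and the splitting degrees of the subbundle on $H$ lie between $d^*=d+\lceil a/4\rceil$ and $d+r^2a$.

We now enlarge $c$ until these degrees all equal $d^*$. Let $\zeta_1,\dots,\zeta_{s-1}$ be a splitting of the subbundle on $H$ in which $\zeta_1$ has the largest degree, and suppose that this degree exceeds $d^*$. Take $\alpha\in S'$ outside the support of $c$. The vector $\zeta_1(\alpha)$ has a nonzero coordinate, say the $i$th. Subtract constant multiples of $\zeta_1$ from the other $\zeta_t$ so that their $i$th coordinates vanish at $\alpha$. They still form a splitting with the same degrees. Now set $c_{\alpha,i}=1$. The new subbundle on $H$ is split by $(x-\alpha)\zeta_1,\zeta_2,\dots,\zeta_{s-1}$. So the first degree drops by one, and \eqref{eq:quot} is preserved. After at most $sr^2a\le|S'|$ such steps all the degrees equal $d^*$.

At that point $c$ is supported on at most $\nu$ points, and $V^c$ has slope $d^*-\lceil a/4\rceil/s$. For polynomials $\phi_i$ of degree less than $T$, the vector $\sum\phi_i\zeta_i$ is a section of $V^c(T-1-d^*)$. The slope of this bundle is at most $T-a/(4s)$. This is at most $-C_1\nu\ln(n/k)/\ln T$, since $a\ge a^*$ and $C_2$ is large. By Lemma~\ref{le:int}, $Q_j(\sum\phi_i\zeta_i)=0$, and $(*)$ proves the claim.
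\end{proof}

Each round of Step~1 lowers the budget by at most half. Step~2 therefore starts from a good list whose budget satisfies
\begin{equation}\label{eq:a}
a_0\le a\le\min\{N,a^*\}.
\end{equation}
From now on $a$ denotes this number, and $E$ denotes the final bundle.

\begin{proposition}\label{prop:frob}
Let $A$ be admissible and $0\le i\le r$. The sections $f$ of $E^A(b)$ that satisfy $f_l(\beta_t)=0$ for all $l<i$ and all $t$ form a space of dimension at most $b(r-i)$.
\end{proposition}
\begin{proof}
Let $E'$ be the bundle obtained from $E^A(b)$ by imposing these zeros. Put
\[
\chi(F)=\deg_{E'}F+\dim F,\qquad\varphi(j)=b(r-i)-\frac br(j-r+i)^2 .
\]
Choose $F\subset K(x)^r$ that maximizes $\chi(F)-\varphi(\dim F)$, and let $j=\dim F$. By \eqref{eq:h0} it suffices to prove $\chi(F)\le\varphi(j)$.

Let $\sigma$ be the automorphism of $K(x)$ that fixes $x$ and raises constants to the $q$th power. It shifts the points of Step~2 cyclically, and the cyclic sequence $z_0,\dots,z_{a-1}$ changes value only $M$ times. All other data are defined over $\ff_q$. So $E'$ and its conjugate differ at no more than $M$ points. By Proposition~\ref{prop:effect}, each of these points changes the degree of a $j$-dimensional subspace by at most $2\rho_j\le r^2/4$. Together with Lemma~\ref{le:bundle}, this gives
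\[
\chi(F+\sigma F)+\chi(F\cap\sigma F)\ge\chi(F)+\chi(\sigma F)\ge2\chi(F)-\frac{b}{4r}.
\]
If $\dim(F+\sigma F)=j+t$, then by maximality the left side is at most $2\chi(F)-2bt^2/r$. Hence $t=0$. Thus $\sigma F=F$, and $F$ is defined over $\ff_q(x)$.

The final budget is zero, so $E^A$ has slope $-1$. If $F$ is a tail, \eqref{eq:tail} gives
\[
\chi(F)\le bj-2b\max\{0,j-r+i\}=b(r-i)-b|j-r+i|\le\varphi(j).
\]
Suppose that $F$ is not a tail, and take its Pl\"ucker vector with coprime coordinates in $\ff_q[x]$. For $z\in\ff_q$, the values of $P_F(z)$ at the points $\theta^{q^u}$ are conjugate to one another. By Proposition~\ref{prop:effect} they vanish for at most $g$ values of $z$. Each value occurs at most $2a/M$ times among $z_0,\dots,z_{a-1}$. So all but at most $2ag/M$ modifications of Step~2 lower the excess of $F$ by $\rho_j$, and each of the others raises it by at most $\rho_j$. The final excess is at most
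\[
a(\rho_j-1/4)-a\rho_j+\frac{r^2}{4}\cdot\frac{2ag}{M}=-\frac a8 .
\]
As $a\ge16br$, we conclude that $\chi(F)\le-a/8+br\le-br\le\varphi(j)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Fix $L\ge1$. Let $k\le n/2$, let $\delta$ have profile length $L$, let $2\le T\le2\sqrt k$, and let $q\ge Cn$ be prime. Construction~\ref{con:main} runs in deterministic time $2^{O(T\log T)}q^{O(1)}$ and gives an $(n,k,\delta)$ MDP convolutional code over $\ff_{q^e}$, where
\[
e=O\Big(k\cdot\min\Big\{1,\frac{\ln(n/k)}{\ln T}\Big\}\Big).
\]
\end{theorem}
\begin{proof}
Multiplication by $hD$ maps every lattice of $E(b)$ into itself. Under the normalized evaluations of Step~3 it becomes the shift by one block. The matrix $B$ is block lower triangular Toeplitz, with blocks of size $b\times2b$, so its kernel is stable under this shift. Hence $\cM$ is a $K'[D]$-module. By \eqref{eq:h0} we have $\dim H^0(E(b))\ge(k+b)r$, so the sections $f$ with $B\psi(f)=0$ form a space of dimension at least $kr$. We show that no nonzero $f$ in this space vanishes on an admissible pattern $A$. It will follow that $\cM$ is an MDP module.

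By Proposition~\ref{prop:frob} with $i=r$, the map $\psi$ is injective on $H^0(E^A(b))$. By the case $i=0$ and \eqref{eq:h0}, its image has dimension $br$. Let $\Omega$ be a $br\times2br$ matrix over $K$ in row echelon form whose rows span the image, with pivots $v_0<\dots<v_{br-1}$. The proposition says that at most $b(r-i)$ pivots are at least $2bi$. Therefore $\lfloor v_u/2b\rfloor\le\lfloor u/b\rfloor$ for all $u$.

We need $\det(B\Omega^{\mathsf T})\ne0$. Treat $\omega$ as an indeterminate and expand by the Cauchy--Binet formula. Each term comes from columns $i_0<\dots<i_{br-1}$ on which $\Omega$ is nonsingular, so that $i_u\ge v_u$, and from a permutation $\tau$. The exponent of $\omega$ in this term is
\[
\sum_u(i_{\tau(u)}-2u+2br)^2\ \ge\ \sum_u(i_u-2u+2br)^2\ \ge\ \sum_u(v_u-2u+2br)^2 .
\]
The first inequality is the rearrangement inequality, and it is strict unless $\tau$ is the identity. The second is strict unless $i_u=v_u$ for all $u$. The term with the smallest exponent does occur, since all $B_{u,v_u}$ are nonzero. So the determinant is a nonzero polynomial in $\omega$ over $K$. Its degree is at most $16(br)^3<[K':K]$, so it is nonzero in $K'$.

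Lemma~\ref{le:real} now gives the code. We have $e=(16(br)^3+1)a$, and the bound on $e$ follows from \eqref{eq:a}. Step~1 has $O(\log N)$ rounds. The fields $K\subset K'$ can be constructed deterministically in time polynomial in $q$ and $e$ \cite{Sho}, and the rest is linear algebra.
\end{proof}

Duality removes the restriction on the rate.

\begin{corollary}\label{cor}
Fix $L\ge1$ and $0<\eta\le1$, and put $\kappa=\min\{k,n-k\}$. For all $(n,k,\delta)$ with profile length $L$, an $(n,k,\delta)$ MDP convolutional code can be constructed deterministically
\begin{enumerate}
\item in polynomial time over a field of size $n^{O(\delta)}$;
\item in polynomial time over a field of size $2^{O(\delta\log\delta/\log\log\delta)}$, if $k/n$ is bounded away from $0$ and $1$;
\item in time $2^{O(\kappa^\eta)}n^{O(1)}$ over a field of size $\binom nk^{O(1/\eta)}$, which is $2^{O(\delta)}$ if $k/n$ is bounded away from $0$ and $1$.
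\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:grs} we may assume $k=\kappa$. Since $L\ge1$, we have $\kappa\le\delta<r\kappa$. Take a prime $q=O(n)$ in Theorem~\ref{thm:main}. The first item is the case $T=2$. For the second, take $T=\lceil\sqrt{\ln n}\,\rceil$ when $n$ is large.

For the third, take $T=\lfloor2\kappa^{\eta/2}\rfloor$. If $n\le\kappa^2$, then $\ln T\ge(\eta/4)\ln n$. If $n>\kappa^2$, then $\ln n\le2\ln(n/\kappa)$. In both cases $e\ln q=O(\eta^{-1}\kappa\ln(n/\kappa))$, and $\binom nk\ge(n/\kappa)^\kappa$.
\end{proof}

\section{Concluding remarks}\label{sec:end}
Table~\ref{tab} places Corollary~\ref{cor} among the known constructions for constant rate and memory. Its last row matches the counting bound up to the constant in the exponent. We make no claim that this bound is optimal; for lower bounds see \cite{Chen2,SQF}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
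\centering
\begin{tabular}{|c|c|c|}
\hline
Field size&Profile length&Reference\\\hline\hline
$2^{2^{O(\delta)}}$&$L\ge1$&\cite{ANP}\\\hline
$2^{O(\delta^2\log\delta)}$&$L\ge1$&\cite{ANNR}\\\hline
$2^{O(\delta^2)}$&$L\ge1$&\cite{GRS}\\\hline
$2^{O(\delta\log\delta)}$&$L=1$&\cite{Chen,LCEL,Chen2,SQF}\\\hline\hline
$2^{O(\delta\log\delta/\log\log\delta)}$&$L\ge1$&Corollary~\ref{cor}, polynomial time\\\hline
$2^{O(\delta)}$&$L\ge1$&Corollary~\ref{cor}, time $2^{O(\delta^\eta)}$\\\hline
\end{tabular}
\caption{Deterministic constructions of MDP convolutional codes when the rate and the memory are constant.}
\label{tab}
\end{table}

For the bound $n^{O(\delta)}$ alone, Step~1 can be omitted, since the empty list is already good. The construction then involves no interpolation and works in every characteristic: $q\ge Cn$ may be any prime power, with any $M$ distinct elements of $\ff_q$ in place of $0,\dots,M-1$.

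Our constants are large and grow quickly with $L$. For $\delta=\min\{k,n-k\}$ the gain over \cite{SQF} is therefore asymptotic, and that construction remains better for fixed $k$ and for moderate lengths.

Two questions are left open. The first is whether field size $2^{O(\delta)}$ can be reached in polynomial time. It would suffice to find the polynomial $z$ of Proposition~\ref{prop:free} in time polynomial in $T$ and $n$. The second is whether the bound $n^{O(\delta)}$ can be attained explicitly with a constant independent of $L$.

\end{document}
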